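\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\prf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{Distinguishing countable graphs with infinite motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has infinite motion if each of its nontrivial automorphisms moves infinitely many vertices. For connected, locally finite graphs this forces the distinguishing number $\D(G)$ to be at most $2$, whereas other countable graphs with infinite motion need infinitely many colors. We prove that every countable graph with infinite motion satisfies $\D(G)\le 3$ or $\D(G)=\aleph_0$, and we characterize the graphs of the second kind by their automorphism groups. In particular, three colors suffice for every countable connected graph whose nontrivial automorphisms have unbounded support. \smallskip

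\noindent\textbf{Keywords:} Distinguishing number, motion, automorphisms, countable graphs. \smallskip

\noindent\textbf{MSC classes:} 05C25, 05C63, 05C15, 20B27.
\end{abstract}

\section{Introduction}
A vertex coloring of a graph $G$ is \emph{distinguishing} if the identity is the only automorphism that preserves it. Following Albertson and Collins \cite{ac}, we write $\D(G)$ for the least number of colors in such a coloring. The graph has \emph{infinite motion} if every nontrivial automorphism has infinite support, that is, moves infinitely many vertices.

Tucker \cite{tu} conjectured that connected, locally finite graphs with infinite motion satisfy $\D(G)\le2$. Cuno, Imrich and Lehner \cite{cil} confirmed this for graphs of growth $o(n^2/\log_2 n)$ and proposed a Motion Conjecture for graphs of any cardinality. For countable graphs it reads as follows.

\medskip
\textbf{The Motion Conjecture, countable case.} \emph{Every countable connected graph with infinite motion satisfies $\D(G)\le 2$.}
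\medskip

Babai \cite{ba} proved Tucker's conjecture, and Lehner \cite{le} extended Babai's theorem to all locally compact permutation groups of countable degree. Without local finiteness the conclusion holds for graphs with countable group \cite{istw}, for the random graph \cite{ikt}, and for many other homogeneous structures. For the latter see Laflamme, Nguyen Van Th\'e and Sauer \cite{lns}, whose examples have distinguishing number $2$ or $\aleph_0$. In general, however, the Motion Conjecture is false. Lehner and M\"oller \cite{lm} take two copies $\mathbb Q^+,\mathbb Q^-$ of the rationals and join $q^+$ to $r^-$ whenever $q<r$. This graph has infinite motion and $\D(G)=\aleph_0$.

This leaves two questions. Which values can $\D(G)$ take for a countable graph with infinite motion, and for which of these graphs is it infinite? We answer the second question completely, and the first one up to a single value.

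\medskip
\textbf{The Gap Theorem.} \emph{Let $G$ be a countable graph with infinite motion. If $G$ has a shuffled set of vertices, then $\D(G)=\aleph_0$. Otherwise $\D(G)\le3$.}
\medskip

Shuffled sets are defined in Section \ref{sec:gap}. Roughly speaking, they carry arbitrarily small regions whose vertices can be moved freely while the rest of the graph stays fixed, like the intervals in the example above. The theorem assumes nothing about degrees, connectedness or transitivity. It implies that three colors suffice when all nontrivial automorphisms of a countable connected graph have unbounded support, which for locally finite graphs is the same as infinite motion (Corollary \ref{cor:unbounded}). It also has a consequence for countable graphs of finite motion (Corollary \ref{cor:finitary}). We do not know whether the value $3$ occurs.

The proof lets $\Aut(G)$ act on a compact space of ultrafilters. In Section \ref{sec:three} we show that three colors can fix any nowhere dense closed subset of this space, together with everything that this subset determines. If that is not enough to fix the whole space, then the remaining part has a very restricted structure. We analyze it in Section \ref{sec:wild} and find automorphisms with small support in Section \ref{sec:support}. The back-and-forth argument of Section \ref{sec:gap}, which generalizes the one used for $\mathbb Q$ in \cite{lns}, then defeats every finite coloring. The rank that we use is Morley's \cite{mo}, applied to invariant sets. Babai's theorem is an ingredient, so the result depends on the classification of finite simple groups.

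\section{Preliminaries}
From now on $G$ is a countably infinite graph with infinite motion, $V$ is its vertex set, and $\Gamma=\Aut(G)$. We write $N(u)$ for the neighborhood of $u$ and put $T(u,v)=N(u)\sd N(v)$. The word \emph{almost} means ``with finitely many exceptions''. A partial coloring \emph{breaks} $\gamma$ if, for some $x$, the vertices $x$ and $\gamma x$ have different colors. We use two known theorems.

\begin{thm}[Babai \cite{ba}, in the form of Lehner \cite{le}]\label{thm:babai}
A closed permutation group on a countably infinite set that has infinite motion and only finite orbits admits a distinguishing $2$-coloring.
\end{thm}

\begin{thm}[Brailovsky, Pasechnik and Praeger \cite{bpp}]\label{thm:bpp}
Let a group $L$ act on a set, and let $\Delta$ be a subset such that $|g\Delta\setminus\Delta|$ is bounded for $g\in L$. Then $\Delta$ is almost equal to an $L$-invariant set.
\end{thm}

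The letters $E$ and $F$ denote finite sets of vertices, and $F,u$ abbreviates $F\cup\{u\}$. For $H\le\Gamma$, the pointwise stabilizer of $F$ is $H_F$. A subset of $V^n$ is \emph{$F$-definable} if it is $\Gamma_F$-invariant, and \emph{definable} if this holds for some $F$. An \emph{$F$-orbit} is an orbit of $\Gamma_F$, and an \emph{orbit} is an $F$-orbit for some $F$. The union of the finite $F$-orbits in $V$ is $\acl(F)$. Two vertices $u,e$ are \emph{interalgebraic over $F$} if $u\in\acl(F,e)$ and $e\in\acl(F,u)$. The class of $u$ under interalgebraicity over $\varnothing$ is $[u]$.

A family $(P(u))_{u\in A}$ is \emph{definable} if $\{(u,x):u\in A,\ x\in P(u)\}$ is. It is \emph{point-finite} if every $x$ lies in $P(u)$ for only finitely many $u$. We often \emph{shrink} $A$ to an orbit and enlarge $F$ so that it defines all sets under consideration. The sets $P(u)$ are then conjugate under $\Gamma_F$.

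A nonempty definable set has \emph{rank} at least $0$. It has rank at least $\alpha+1$ if it contains infinitely many disjoint definable sets of rank at least $\alpha$, and at limit ordinals the conditions are intersected. This is the Cantor--Bendixson rank in the Boolean algebra of definable sets. An arbitrary set is \emph{small} if it is empty or lies in a definable set whose rank is an ordinal. Otherwise it is \emph{big}. We write $A\le B$ if $A\setminus B$ is small. The small sets form an ideal. Every big definable set splits into two big definable sets, and therefore images of small sets under projections are small.

A small definable set of rank $\alpha$ has a finite \emph{degree} $d$, the largest number of disjoint definable subsets of rank $\alpha$. We call $(\alpha,d)$ its \emph{weight} and order weights lexicographically. Sets of weight $(1,1)$ are \emph{minimal}, and every infinite small definable set contains one. A definable set that consists of infinitely many $F$-orbits is big, because every union of these orbits is definable. Hence \emph{a small set meets only finitely many $F$-orbits}, and there are only countably many small definable sets. The union of the small $F$-orbits in $V$ is $\scl(F)$.

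\begin{lem}\label{lem:fiber}
If $(P(u))_{u\in A}$ is a definable family of small sets and $A$ is small, then $R=\{(u,x):x\in P(u)\}$ and $\bigcup_uP(u)$ are small.
\end{lem}

\prf Suppose that $R$ is big. Replace it by a big definable subset whose projection $A$ has least weight. Then $A$ has degree $1$, so for each large $F$ it contains exactly one $F$-orbit of full rank. Every big definable $R'\subseteq R$ has nonempty fibers over this orbit, and their weight does not depend on $F$. Choose $R'$ so that this weight is least, and split $R'$ into two big definable sets. One of them has fibers of smaller weight, a contradiction. The union is a projection of $R$. \qed

\begin{lem}\label{lem:chain}
Let $\prec$ be an $F$-definable strict partial order, and let $u\prec\gamma u$ for some $\gamma\in\Gamma_F$. Then $\{v:u\prec v\}$ and $\{v:v\prec u\}$ are big.
\end{lem}

\prf Suppose that the first set is small. The weight of $I_n=\{v:u\prec v\preceq\gamma^nu\}$ is nondecreasing in $n$ and depends only on the $(F,u)$-orbit of $\gamma^nu$. So it is eventually constant. But $I_{2n}$ contains the disjoint sets $I_n$ and $\gamma^nI_n$. The second set is treated in the same way. \qed

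Fix a countable $\Gamma$-invariant Boolean algebra $\cB$ of definable subsets of $V$ with three properties. It contains all orbits and all sets $N(u)$, $[u]$ and $\scl(F)$. Each big member splits into two big members. Finally, if $\gamma A\sd A$ is big for some $F$-definable $A\subseteq V$, then this also holds for some $A\in\cB$. Such an algebra exists because $\gamma A$ depends only on the restriction of $\gamma$ to $F$.

Let $\cS$ be the compact metrizable space of ultrafilters of $\cB$ that contain no finite set. Those that contain no small set form a closed subspace $\cP$, which has no isolated points. The \emph{rank} of a point of $\cS\setminus\cP$ is the least rank of its members. The points of rank $1$ are the isolated points of $\cS$. We call them \emph{atoms}; they correspond to minimal sets up to almost equality. The \emph{closure} of $A\subseteq V$ is the set of all $p\in\cS$ whose members all meet $A$ in infinite sets, and
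\[\widehat A=\{p\in\cP: B\cap A\text{ is big for every }B\in p\}.\]
The sets $\widehat B$ with $B\in\cB$ are the clopen subsets of $\cP$. A closed nowhere dense subset of $\cP$ is called \emph{thin}. We say that $Z\subseteq\cP$ \emph{meets} $B\in\cB$ if $Z\cap\widehat B\ne\varnothing$.

\begin{lem}\label{lem:hit}
Let $(P_i)_{i\in I}$ be a family of big members of $\cB$ such that no thin set meets all of them. Then there are $W\in\cB$ and a big $B\in\cB$ such that, for every big $B'\subseteq B$ in $\cB$, some $P_i\setminus W$ is big and satisfies $P_i\setminus W\le B'$. In particular, the sets $P_i\setminus W$ include an infinite strictly $\le$-descending chain below $B'$. This cannot happen if the family is definable and $I$ is small.
\end{lem}

\prf Enumerate the big members $B_1,B_2,\dots$ of $\cB$. Try to choose $\varnothing=W_0\subseteq W_1\subseteq\cdots$ in $\cB$ such that $W_n\cap B_n$ is big and no $P_i$ satisfies $P_i\le W_n$. If this succeeds, then $\cP\setminus\bigcup\widehat W_n$ is thin, and by compactness it meets every $P_i$. So it fails at some step $n$, and $W=W_{n-1}$ and $B=B_n\setminus W$ are as required. Repeated splitting gives the chain. If $I$ is small, then two members of the chain have indices in one $F$-orbit, where $F$ defines $W$ and the family. This contradicts Lemma \ref{lem:chain}. \qed

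\section{Graphs with a distinguishing 3-coloring}\label{sec:three}
Our coloring removes the automorphisms in three rounds, which correspond to the normal subgroups
\begin{align*}
K&=\{k\in\Gamma: kA\sd A\text{ is small for every definable }A\subseteq V\},\\
K_0&=\{k\in\Gamma: kA\sd A\text{ is finite for every definable }A\subseteq V\}.
\end{align*}
By the choice of $\cB$, an automorphism that fixes $\cP$ pointwise lies in $K$. Lemmas \ref{lem:atoms} and \ref{lem:kzero} prepare the last two rounds.

\begin{lem}\label{lem:atoms}
Let $\Delta$ and $\Delta'$ be minimal sets. Then $|k\Delta\sd\Delta'|$ is bounded as $k$ ranges over the elements of $K$ for which it is finite.
\end{lem}

\prf It suffices to treat $\Delta'=\Delta$. Let $\Delta$ be $\{w_1,\dots,w_n\}$-definable, and let $L_i$ consist of the $k\in K$ that almost preserve $\Delta$ and fix $w_1,\dots,w_i$. The bound is trivial for $L_n$. We assume it for $L_i$ and prove it for $L=L_{i-1}$.

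Put $w=w_i$. By Theorem \ref{thm:bpp} there is an $L_i$-invariant set $\Delta_1$ that is almost equal to $\Delta$. Define $\Delta(kw)=k\Delta_1$ for $k\in L$. Let $F\supseteq\{w_1,\dots,w_n\}$ define $\Delta_1$. Since $\Gamma_F$ normalizes $L$, the family $(\Delta(w'))_{w'\in Lw}$ is $F$-definable. Let $\Delta_0$ be the infinite $F$-orbit in $\Delta_1$. As $|k\Delta_1\setminus\Delta_1|=|\Delta_1\setminus k^{-1}\Delta_1|$, it is enough to bound $|\Delta_0\setminus\Delta(w')|$.

We may assume that there are $x\in\Delta_0$ and $k\in L$ with $x'=k^{-1}x\notin\Delta_1$. The definable set $Y(x)=\{w':x\in\Delta(w')\}$ equals $kY(x')$, so $Y(x)\sd Y(x')$ is small and meets only finitely many $F$-orbits. On these orbits $|\Delta_0\setminus\Delta(w')|$ is bounded. Take $w'$ outside them, and call $y,y'$ partners if $(y,y')\in\Gamma_F(x,x')$. Then $\Delta(w')$ contains both of two partners or neither.

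So the partners of almost all $y\in\Delta_0$ lie in the finite set $\Delta(w')\setminus\Delta_1$. Hence some $y'$, and therefore every $y'$, has infinitely many partners. Thus every $y'$ has a partner in $\Delta(w')$ and lies in $\Delta(w')$ itself. It follows that $\Delta_0\subseteq\Delta(w')$. \qed

The last paragraph of the next proof follows the treatment of cosets in \cite{le}.

\begin{lem}\label{lem:kzero}
Let $u\ne v$ lie in one $K_0$-orbit. There is a set $C\subseteq\acl(u)$ such that, for every $E$, some $2$-coloring of a finite subset of $C\setminus E$ breaks all $k\in K_0$ with $ku=v$.
\end{lem}

\prf Note that $T(x,kx)$ is finite for all $x\in V$ and $k\in K_0$. Call a $K_0$-orbit $O$, and its vertices, \emph{loose} if $|T(x,x_n)|$ is bounded for some $x\in O$ and some distinct $x_1,x_2,\ldots\in O$. If $x$ is not loose, then $K_0x\subseteq\acl(x)$.

If $O$ is loose, we may assume that the sets $N(x_n)$ converge pointwise to a set $C_O$. This set is $K_0$-invariant. The sets $\varphi(x)=N(x)\sd C_O$, $x\in O$, are finite, and by convergence they meet no finite $K_0$-orbit. These properties determine $C_O$, so $\varphi$ is $\Gamma$-equivariant and $\varphi(x)\subseteq\acl(x)$. Conversely, $y\in\varphi(x)$ implies $x\in\acl(y)$. Otherwise each of the infinitely many $y'\in K_0y$ would lie in $\varphi(x')$ for almost all $x'\in\Gamma_yx$, although these sets all have the same finite size.

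Define an auxiliary graph on $V$. Join a loose vertex $x$ to the vertices of $\varphi(x)$. Join two vertices $x,y$ that are not loose if $K_0x=K_0y$ or if adjacency is not constant on $K_0x\times K_0y$. In the latter case $K_0y$ meets $T(x',x'')$ for some $x',x''\in K_0x$, and vice versa. So joined vertices are always interalgebraic over $\varnothing$. The auxiliary graph is $\Gamma$-invariant, and the adjacency in $G$ of two vertices from different components depends only on their $K_0$-orbits.

Consequently, a permutation is an automorphism of $G$ if it preserves all $K_0$-orbits, permutes the components, and preserves adjacency within each component. An element of $K_0$ that moved a vertex of a finite component would thus yield a nontrivial automorphism supported on one or two finite components. Hence the component $C\subseteq\acl(u)$ of $u$ is infinite. Being definable, it is preserved by $K_0$.

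Take $k\in K_0$ with $ku=v$. It preserves almost all of the finite $\Gamma_u$-orbits in $C$, since otherwise a suitable union $A$ of them would have $kA\setminus A$ infinite. So $C$ has a partition into finite parts that are invariant under $k$ and $\Gamma_u$. Let $M$ be the compact group of all permutations of $C$ that preserve adjacency, the $K_0$-orbits and each part. It contains the restrictions of all elements of $K_0$ that map $u$ to $v$. It has infinite motion, because its elements extend to automorphisms by the identity. Apply Theorem \ref{thm:babai} to the union of the parts that avoid $E$. By compactness, a finite piece of the resulting coloring breaks all $m\in M$ with $mu=v$. \qed

We now describe what the first round can achieve. A family of infinite small sets is \emph{sparse} if each small set almost contains only finitely many of its members. A big $F$-orbit $A$ is \emph{special} if there is an $F$-definable family $(f(u))_{u\in A}$ of infinite small sets such that one of the following holds.
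\begin{itemize}
\item[(i)] The sets $f(u)$ form a sparse partition of $A$.
\item[(ii)] Each small set almost contains $f(u)$ for only finitely many $u$.
\end{itemize}
Let $Y_0$ be the closed invariant set of all $p\in\cP$ such that every member of $p$ contains a special orbit, or every member contains small definable sets of arbitrarily large finite rank.

For $Z\subseteq\cP$, let $\Gamma^Z$ be its pointwise stabilizer, and let $\Sigma(Z,F)$ be the set of vertices whose $\Gamma^Z_F$-orbit is small. Let $Z^*$ be the least closed set that contains $Z$, $Y_0$ and $\widehat{\Sigma(Z^*,F)}$ for all $F$. It is obtained from $Z\cup Y_0$ by repeatedly adding the sets $\widehat{\Sigma(\,\cdot\,,F)}$ and taking closures, and this process stops at a countable ordinal. The operator $Z\mapsto Z^*$ is monotone and idempotent, and
\begin{equation}\label{eq:star}
Z^*=\overline{Z\cup Y_0\cup\textstyle\bigcup_F\widehat{\Sigma(Z^*,F)}}.
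\end{equation}

\begin{thm}\label{thm:three}
If $Z^*=\cP$ for some thin set $Z$, then $\D(G)\le3$.
\end{thm}

\prf Let $\mathcal Y$ be the countable chain of closed sets that arises when we run the process from $Y_0$ to $\varnothing^*$, then add $Z$, and continue to $Z^*$. Put $U=\cP\setminus\varnothing^*$. The colors are white, red and yellow.

\smallskip
\emph{Step 1: labels.} Choose disjoint nonempty clopen subsets $U_n$ of $\cP$, contained in $U\setminus Z$, whose diameters tend to $0$ and which accumulate exactly at $\overline{Z\cap U}$. (If $Z\cap U$ is empty, choose none.) In $U_n$ take a Cantor set and a copy of the ordinal space $\omega^n+1$ that meet only in the top point $p_n$ of the latter. Let $M$ be the closure of the union of all these sets. In the space $M\cap U$, the point $p_n$ is the only point of the perfect kernel that is a limit of points of Cantor--Bendixson rank $n-1$ but not of points of rank $n$. So every homeomorphism of $M\cap U$ fixes $Z\cap U$ pointwise.

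Enumerate the members of $\cB$ that contain small sets of arbitrarily large finite rank. In the closure of the $n$-th one choose a point $q_n$ of finite rank $r_n$, where $2\le r_1<r_2<\cdots$. The accumulation points of the $q_n$ have infinite rank or lie in $Y_0$.

Let $\cL$ be the closure of the set of atoms. Let $\Omega\subseteq\cP$ be the open subset of $\cS$ that remains when we delete $\cL$ and the closure of $\bigcup_F\widehat{\acl(F)}$. Then $U\subseteq\cL\cup\Omega$. Call a member of $\cB$ an \emph{$\Omega$-set} if its closure lies in $\Omega$. Minimal sets and $\Omega$-sets have finite intersection with each other and with every $\acl(F)$.

Choose a set of \emph{red atoms} whose accumulation points form the closure of $\{q_1,q_2,\dots\}\cup(M\cap U\cap\cL)$. By a diagonal choice, represent them by minimal sets whose union has finite intersection with each $\Omega$-set and with each minimal set of any other atom. The \emph{default color} is red on this union and white elsewhere.

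\smallskip
\emph{Step 2: rules.} We perform countably many tasks in a sequence of type $\omega$. Each task permanently \emph{assigns} colors to finitely many new vertices. Vertices that are never assigned a color get their default color. We maintain a small set $S$, which contains all assigned vertices, and a finite union $I$ of minimal sets and $\Omega$-sets. Yellow is assigned only outside $S$, and red and white only outside $I$. We also maintain a finite list of \emph{active} sparse families.

The \emph{count} of a set is its number of yellow vertices. To \emph{load} a set means to make more new vertices in it yellow than there are yellow vertices so far. When a family is activated, we add to $S$ the finitely many members that are almost contained in $S$. To \emph{close} a small set $S'$, we first load each member of an active family that is almost contained in $S\cup S'$ but not in $S$, and then add $S'$ and these members to $S$. All other additions to $S$ are finite.

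Every small definable set will eventually be closed. Hence, between operations, each member of an active family is of one of two kinds. Either it lies in $S$, and its count is final. Or it is \emph{open}: it has infinitely many vertices outside $S$, and its final count will exceed the present number of yellow vertices.

\smallskip
\emph{Step 3: tasks.} In (B) and (C) only the restriction of $g$ to $F$ matters, so the list is countable.

(A) Close a given small definable set.

(B) \emph{Given a special $F$-orbit $A$ with family $f$, and $g\in\Gamma$ with $gA\cap A=\varnothing$, break all of $g\Gamma_F$.} Put $f'(gu)=gf(u)$ and activate $f$ and $f'$.

In case (i), choose an open member $f(a)$, load it and close it. A member of $f'$ that lay in $S$ before has a smaller count. All other members of $f'$ are disjoint from $f(a)$ and stay open, so they will have larger counts. Thus no color-preserving automorphism maps $f(a)$ to a member of $f'$.

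In case (ii), let $S_1$ be the union of $S$ and the sets $f'(y)$, where $y$ runs through the yellow vertices of $gA$. Choose $a\in A\setminus S_1$ such that $f(a)$ is not almost contained in $S_1$. The set $J$ of all $u\in gA$ with $f'(u)$ almost contained in $S_1\cup f(a)$ is finite. Make $a$ yellow, add $J$ to $S$, close $S_1$, load $f(a)$, and close $f(a)$. Let $u\in gA$ be yellow in the end. If $u\in J$, then $u$ is one of the vertices $y$, and $f'(u)$ has a smaller count than $f(a)$. Otherwise $f'(u)$ is still open and will have a larger count. So $a$ has no possible image in $gA$.

(C) \emph{Given $Y\in\mathcal Y$, $g\in\Gamma^Y$, and an $F$-definable $B\in\cB$ such that $gB\cap B=\varnothing$ and $B\cap\Sigma(Y,F)$ is big, break all of $g\Gamma^Y_F$.} Choose $a\in(B\cap\Sigma(Y,F))\setminus S$ such that, with $O=\Gamma^Y_Fa$, the set $gO$ has no yellow vertex. This excludes only a small set of choices. If $gO\setminus S$ is finite, make $a$ yellow and add $gO$ to $S$. Otherwise close $O$ and then load $gO$. In both cases $O$ and $gO$ end up with different counts, and every element of the coset maps $O$ onto $gO$.

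(D) Given an $\Omega$-set, add it to $I$ if its closure misses $M$. Otherwise make a new vertex in it red. This task is repeated infinitely often.

(E) Let $\Delta_1,\Delta_2,\dots$ be minimal sets representing the atoms, treated in this order. The \emph{rare color} of $\Delta_n$ is white if its atom is red, and red otherwise. Assign the rare color to finitely many vertices of $\Delta_n$, and add $\Delta_n$ to $I$. Take so many vertices that, for each $m<n$, their number exceeds the final number of rare vertices in $\Delta_m$ by more than the bound of Lemma \ref{lem:atoms} for $\Delta_m$ and $\Delta_n$. An upper bound for that final number is known, because $\Delta_m\subseteq I$.

(F) Given $u\ne v$ in one $K_0$-orbit, use Lemma \ref{lem:kzero} with red and white on new vertices to break all $k\in K_0$ with $ku=v$. This is possible since $\acl(u)\cap I$ is finite.

\smallskip
\emph{Step 4: verification.} Let $h$ preserve the resulting coloring. An atom is red exactly if almost all vertices of its minimal sets are red. Inside $\Omega$, the closure of the set of red vertices is $M\cap\Omega$. So $h$ preserves the union $\kappa$ of $M\cap\Omega$ and the set of accumulation points of the red atoms. The points of finite rank in $\kappa$ are the $q_n$, and $\kappa\cap U=M\cap U$. Hence $h$ fixes every $q_n$ and every point of $Z\cap U$.

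If $h$ moves a point $p\in\cP$, then $hB\cap B=\varnothing$ for some $B\in p$. For $p\in Y_0$ this is impossible, by (B) or because $h$ fixes the $q_n$. If $h\in\Gamma^Y$ with $Y\in\mathcal Y$, it is impossible for $p\in\widehat{\Sigma(Y,F)}$ by (C), where we enlarge $F$ so that it defines $B$. By induction along $\mathcal Y$, the automorphism $h$ fixes $Z^*=\cP$ pointwise. Thus $h\in K$.

By (E), $h$ fixes every atom. If $A\setminus hA$ were infinite for a definable $A$, it would contain a minimal set, whose atom would be moved. Hence $h\in K_0$, and (F) shows that $h$ is the identity. \qed

\section{Wild sets}\label{sec:wild}
In this section and the next we assume that \emph{no thin set $Z$ satisfies $Z^*=\cP$}. A big set $B\in\cB$ is \emph{tame} if $\widehat B\subseteq Z^*$ for some thin $Z$, and \emph{wild} if it has no tame subset. Finite unions of tame sets are tame. Let $\cO$ be the complement of the closure of $\bigcup\{\widehat B:B\text{ tame}\}$. This open set is invariant, and a big $B\in\cB$ is wild exactly if $\widehat B\subseteq\cO$. A closed set $Z$ is \emph{negligible} if $Z\cap\cO$ is nowhere dense. A \emph{$\cB$-family} is a definable family of members of $\cB$.

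\begin{lem}\label{lem:wild}
Wild sets exist. If $A$ is wild, then $A\cap\scl(F)$ is small for every $F$, so every big definable subset of $A$ contains a wild orbit. Moreover, for thin $Z$ and finite $F$, there is a wild orbit $A'\subseteq A$ such that
\begin{itemize}
\item[\rm(a)] $Z^*$ does not meet $A'$, and no vertex of $A'$ has a small $\Gamma_F^{Z^*}$-orbit;
\item[\rm(b)] $A'$ contains no special orbit, and its small definable subsets have bounded finite rank.
\end{itemize}
\end{lem}

\prf If there is no wild set, choose disjoint tame sets $B_n$ with $\bigcup\widehat B_n$ dense, and thin sets $Z_n$ with $\widehat B_n\subseteq Z_n^*$. The union $Z$ of $\cP\setminus\bigcup\widehat B_n$ and all sets $Z_n\setminus(\widehat B_1\cup\dots\cup\widehat B_{n-1})$ is thin. By induction $\widehat B_n\subseteq Z^*$ for all $n$, so $Z^*=\cP$, a contradiction.

If $A\cap\scl(F)$ were big, it would be tame, witnessed by $\varnothing^*$. For the last assertion take $p\in\widehat A\setminus Z^*$. A sufficiently small neighborhood of $p$ is given by a subset of $A$ that satisfies (b), is not met by $Z^*$, and therefore has small intersection with $\Sigma(Z^*,F)$. Remove a small definable set that contains this intersection and pass to an orbit. \qed

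\begin{lem}\label{lem:approx}
Let $P$ be a $\cB$-family on a wild set $A$, and let $Z$ be negligible. Then there are a wild orbit $A'\subseteq A$ and $D\in\cB$ with $Z\subseteq\widehat D$ such that $(P(u)\sd P(v))\cap D$ is small for all $u,v\in A'$.
\end{lem}

\prf Let $F$ define $A$ and $P$. Choose disjoint sets $B_1,B_2,\dots$, each either tame, or wild and not met by $Z$, such that $Y=\cP\setminus\bigcup\widehat B_n$ is thin. Write $u\sim_nv$ if $P(u)\sd P(v)\le B_1\cup\dots\cup B_n$. These are definable equivalence relations on $A=\{u_1,u_2,\dots\}$.

Suppose that all their classes are small. For $i\le n$ consider the big sets $(P(u_i)\sd P(v))\cap B_{n+1}$ with $v\sim_{n+1}u_i$ and $v\not\sim_nu_i$. By Lemma \ref{lem:hit}, a thin set $Y_{i,n}\subseteq\widehat B_{n+1}$ meets all of them. The set $Y'=Y\cup\bigcup Y_{i,n}$ is thin, and it meets $P(u_i)\sd P(v)$ whenever $v\not\sim_iu_i$. So the $\Gamma_F^{Y'}$-orbit of $u_i$ lies in its $\sim_i$-class. This contradicts Lemma \ref{lem:wild}(a).

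Hence some $\sim_n$-class contains a wild $F_1$-orbit $A_1$ with $F_1\supseteq F$. Let $B$ be the union of the tame sets among $B_1,\dots,B_n$, and let $X$ be thin with $\widehat B\subseteq X^*$. The group $\Gamma_{F_1}^{X^*}$ preserves each class of the relation ``$(P(u)\sd P(v))\cap B$ is small'' on $A_1$. So one of these classes is big. Take $A'$ inside it, and let $D$ be the complement of the union of the wild sets among $B_1,\dots,B_n$. \qed

\begin{lem}\label{lem:big}
If $P$ is a $\cB$-family of big sets on a wild set $A$, then $Y(e)=\{u\in A:e\in P(u)\}$ is big for some vertex $e$.
\end{lem}

\prf Suppose that all $Y(e)$ are small. We first claim that \emph{no big $D\in\cB$ satisfies $D\le P(u)$ for a big set of $u$}. Otherwise this holds on a wild orbit $A'$, over which $D$ and $P$ are defined. Put $m(u)=D\setminus P(u)$. By Lemma \ref{lem:fiber}, the set $g(u)=\bigcup_{e\in m(u)}Y(e)$ is small, and $m(u)\subseteq m(v)$ for $v\in A'\setminus g(u)$. If also $v\notin Y(e)$ for some $e\in D\cap P(u)$, then the inclusion is strict. On the other hand, every $v$ with $m(v)\subsetneq m(u)$ lies in $g(u)$. This contradicts Lemma \ref{lem:chain}.

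Apply Lemma \ref{lem:approx} with $Z=\cP\setminus\cO$ and shrink $A$. By the claim, all $P(u)\cap D$ are small, so that $P(u)\le V\setminus D$, and $V\setminus D$ is wild. In the same way, no thin set meets all $P(u)$. Take $W$ and $B$ from Lemma \ref{lem:hit}. Then $B\le V\setminus D$, so we may shrink $B$ to a wild $F$-orbit, where $F$ defines $A$, $P$ and $W$.

Let $P(u_n)\setminus W$ be a strictly descending chain below $B$. By the claim, only a small set of $u$ satisfy $P(u_n)\setminus W\le P(u)$. So Lemma \ref{lem:chain} shows that the $u_n$ lie in different $F$-orbits. Each $P(u_n)$ meets the orbit $B$. Hence, for $e\in B$, the set $Y(e)$ meets all these $F$-orbits and is big. \qed

\begin{lem}\label{lem:atomless}
Every small subset of a wild orbit is finite.
\end{lem}

\prf We first show that \emph{if a wild $F$-orbit contains a small definable set of rank $r\ge1$, then it contains a wild orbit with a definable partition into small classes of rank at least $r$}.

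Let $x$ have an orbit of rank $r$ over $F,w_1,\dots,w_k$. Let $j$ be least such that the orbit $f$ of $x$ over $F,w_1,\dots,w_j$ is small. Put $F'=F\cup\{w_1,\dots,w_{j-1}\}$ and $O=\Gamma_{F'}x$, and write $f(\gamma w_j)=\gamma f$ for $\gamma\in\Gamma_{F'}$. By Lemma \ref{lem:big}, each $y\in O$ lies in $f(w)$ for only a small set of $w$. By Lemma \ref{lem:fiber} it follows that $f\subseteq\scl(F',y)$ for all $y\in f$. By the same lemma, ``$y\in\scl(F',z)$ and $z\in\scl(F',y)$'' is an equivalence relation on $O$. Its classes are small by Lemma \ref{lem:wild}, and one of them contains $f$.

Suppose now that the lemma fails. Then some wild orbit $O$ has a definable partition into infinite small classes. Let $O'\subseteq O$ be as in Lemma \ref{lem:wild}(b), and let $r$ be the largest rank of a small definable subset of $O'$. If $r\ge1$, then $O'$ contains a wild orbit partitioned into classes of rank $r$. A small set almost contains only finitely many of them, so this orbit is special of type (i).

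If $r=0$, let $f(u)$ be the class of $u\in O'$ in $O$. By Lemma \ref{lem:fiber}, the $u\in O'$ for which $f(u)$ meets a given small set form a small, hence finite, set. So $O'$ is special of type (ii). Both cases contradict the choice of $O'$. \qed

From now on we use without mention that every infinite definable subset of a wild orbit contains a wild orbit, and that $\acl(F)$ meets a wild orbit in a finite set.

\begin{lem}\label{lem:small}
Let $P$ be a definable family of vertex sets on a wild orbit $A$.
\begin{itemize}
\item[\rm(a)] If $S$ is small and definable, then $P(u)\cap S$ is constant on some wild orbit in $A$.
\item[\rm(b)] If all $P(u)$ are small, then they are almost equal on some wild orbit in $A$.
\item[\rm(c)] If $P$ is a $\cB$-family of infinite sets, then it is not point-finite.
\end{itemize}
\end{lem}

\prf (a) Shrink $A$ to an $F$-orbit, where $F$ defines $P$ and $S$. Then $A\times S$ consists of finitely many $F$-orbits, so $Y(e)=\{u\in A:e\in P(u)\}$ lies in $\cB$ for $e\in S$. The union of the finite sets among $Y(e)\sd Y(e')$, $e,e'\in S$, is small and $F$-definable, hence empty. By Lemma \ref{lem:hit}, a thin set $Z$ meets all the infinite ones. So $\Gamma^Z_F$ preserves each $Y(e)$, and $P(u)\cap S$ is constant on its orbits. By Lemma \ref{lem:wild}(a) one of these orbits is infinite.

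(b) We may assume that $A$ contains no special orbit and that the sets $P(u)$ are conjugate and infinite. Since (ii) fails, a small definable set $S$ almost contains $P(u)$ for infinitely many $u$. Apply (a) to these.

(c) We may assume that the sets $P(u)$ are conjugate. If they are big, use Lemma \ref{lem:big}. If they are small, then by (b) we may assume that $|P(u)\sd C|=r$ for a fixed infinite set $C$ and a fixed $r\in\mathbb N\cup\{0\}$. Among any $r+1$ vertices of $C$, one lies in infinitely many $P(u)$. \qed

A vertex is \emph{wild} if it lies in a wild orbit. The set $Q$ of wild vertices is $\Gamma$-invariant. Part (c) of the next lemma is the exchange property. It says that $\acl$ induces a pregeometry on $Q$ over every $F$.

\begin{lem}\label{lem:exchange}
\begin{itemize}
\item[\rm(a)] If $u$ lies in a wild $F$-orbit $A$ and $e$ is interalgebraic with $u$ over $F$, then $\Gamma_Fe$ is wild.
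\item[\rm(b)] Every infinite orbit of wild vertices contains a wild orbit.
\item[\rm(c)] If $u\in Q$ and $u\in\acl(F,e)\setminus\acl(F)$, then $e\in Q$ and $e\in\acl(F,u)$.
\end{itemize}
\end{lem}

\prf (a) Call $u',e'$ partners if $(u',e')\in\Gamma_F(u,e)$. Each vertex has finitely many partners. So every infinite definable subset of $\Gamma_Fe$ is big and contains a big orbit. Suppose that $B\subseteq\Gamma_Fe$ is tame, say $\widehat B\subseteq Z^*$. Among the partners of $B$ choose a wild orbit $A'$ as in Lemma \ref{lem:wild}. Among the partners of $A'$ in $B$ choose a big orbit $B'$ not met by $Z$.

By (\ref{eq:star}), $B'$ is met by $Y_0$ or by some $\widehat{\Sigma(Z^*,F')}$, where we may assume $F'\supseteq F$. In the first case $B'$ contains a special orbit, necessarily of type (ii). Taking the union of the sets $f(e')$ over the partners $e'$ of a vertex, we get a special orbit of type (ii) in $A'$. In the second case infinitely many vertices of $B'$, and hence of $A'$, have finite $\Gamma^{Z^*}_{F'}$-orbits, so $Z^*$ meets $A'$. Both are impossible.

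(b) We use induction on $|F|$ for an infinite $F$-orbit $D$. The case $F=\varnothing$ is clear. Let $F=F'\cup\{w\}$, and write $D(\gamma w)=\gamma D$ for $\gamma\in\Gamma_{F'}$. By induction, the $F'$-orbit $\bigcup D(w')$ contains a wild orbit $B$. If some $D(w')$ meets $B$ in an infinite set, we are done. Otherwise the orbits $Y(u)=\{w':u\in D(w')\}$, $u\in B$, form a point-finite family, so they are finite by Lemma \ref{lem:small}(c). Then every vertex lies in only finitely many $D(w')$. The infinite sets $\bigcup_{w'\in Y(u)}D(w')$, $u\in B$, therefore form a point-finite $\cB$-family, a contradiction.

(c) By (b) there is a wild orbit $A\subseteq\Gamma_Fu$. The orbits $\{e':(u',e')\in\Gamma_F(u,e)\}$, $u'\in A$, form a point-finite family, so they are finite. Now (a) shows that $e$ is wild. \qed

We can now remove the small error in Lemma \ref{lem:approx}. The following normalization will be used twice. Suppose that $P(u)=C\sd\varphi(u)$ on an infinite orbit, where $C$ is definable and the sets $\varphi(u)$ are finite. If some $e$ lies in infinitely many $\varphi(u)$, we can restrict to these $u$ and replace $C$ by $C\sd\{e\}$. So, after shrinking, we may assume that $\varphi$ is point-finite.

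\begin{lem}\label{lem:exact}
Let $P$ be a $\cB$-family on a wild orbit $A$, and let $Z$ be negligible. Then there are a wild orbit $A'\subseteq A$ and $D\in\cB$ with $Z\subseteq\widehat D$ such that $P(u)\cap D$ is constant on $A'$.
\end{lem}

\prf By Lemmas \ref{lem:approx} and \ref{lem:small}(b) we can achieve $P(u)\cap D=C\sd\varphi(u)$ on $A'$, with $C\subseteq D$ and $\varphi(u)$ finite of constant size. Choose $A'$, $D$ and $C$ so that this size is least. Then $\varphi$ is point-finite. If $e\in\varphi(u)$, then the orbit of $e$ is wild by Lemma \ref{lem:exchange}(a), so it contains a wild orbit $O$ not met by $Z$. Restrict to the infinitely many $u$ for which $\varphi(u)$ meets $O$, and remove $O$ from $D$ and $C$. This makes $\varphi(u)$ smaller. Hence $\varphi(u)$ is empty. \qed

\section{Automorphisms with small support}\label{sec:support}
Our aim is Lemma \ref{lem:support}, which provides automorphisms supported on arbitrarily small wild sets. The first three lemmas serve to attach to each vertex of a suitable orbit a thin set that almost determines it.

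\begin{lem}\label{lem:box}
Let $u,e\in Q$ with $u\notin\acl(F)$ and $e\notin\acl(F,u)$. Then $\Gamma_F(u,e)$ contains a product $A'\times D$ of a wild orbit $A'$ and a big set $D\in\cB$.
\end{lem}

\prf Write $P(v)=\{e':(v,e')\in\Gamma_F(u,e)\}$. By Lemma \ref{lem:exchange}(b), small definable subsets of $Q$ are finite. By exchange, $\{v:e\in P(v)\}$ is infinite, so it contains a wild orbit $A_0$. Suppose that there is no such product. Then the constant set $P(v)\cap D$ in Lemma \ref{lem:exact} is always finite.

Applying that lemma to single points, we get wild orbits $A_0\supseteq A_1\supseteq\cdots$ and sets $D_n\in\cB$ such that $\bigcup\widehat D_n$ is dense and $P(v)\cap D_n$ is finite for $v\in A_n$. Applying it to the thin set $\cP\setminus\bigcup\widehat D_n$, we get a wild orbit $A'\subseteq A_0$ and a set $D$ such that $P(v')\cap D$ is finite for $v'\in A'$. By compactness, $V\le D\cup D_1\cup\dots\cup D_n$ for some $n$.

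Take $v\in A_n$ and $v'\in A'\setminus\acl(F,v,e)$. Then $P(v)\cap P(v')$ is small, hence finite, and it contains $e$. So $e\in\acl(F,v,v')\setminus\acl(F,v)$, which contradicts exchange. \qed

Call a wild orbit $A$ \emph{separated} if, for each $u\in A$, only finitely many $v\in A$ have $T(u,v)$ finite.

\begin{lem}\label{lem:separated}
The classes $[u]$, $u\in Q$, are finite subsets of $Q$. For every wild orbit $A$ there is a separated orbit contained in $\bigcup_{u\in A}[u]$.
\end{lem}

\prf The family $([u])_{u\in A}$ is point-finite, so the first assertion follows from Lemmas \ref{lem:small}(c) and \ref{lem:exchange}. Consider the tuples $\bar x=(x_1,\dots,x_n)$ that enumerate a class $[x_1]$ with $x_1\in A$. Every infinite definable set of such tuples contains an infinite orbit $O$, and each coordinate projection of $O$ is a wild orbit by Lemma \ref{lem:exchange}(a).

Suppose that none of these projections is separated. Shrinking $O$ for each coordinate in turn, we reach an infinite $F$-orbit on which $N(x_i)=C_i\sd\varphi_i(\bar x)$. Here $C_i$ is $F$-definable, and $\varphi_i$ is a point-finite family of finite sets.

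Let $e\in\varphi_i(\bar x)$. Then $e$ is interalgebraic with $x_1$ over $F$, so it is wild. For almost all $\bar y\in O$ the finite set $T(x_i,y_i)$ contains $e$, so that $e\in\acl(x_1,y_i)$. We can choose $y_i\notin\acl(x_1,e)$. Exchange gives $e\in\acl(x_1)$, and then $e\in[x_1]$. Thus $\varphi_i(\bar x)\subseteq[x_1]$.

Take $\bar x,\bar y\in O$ that enumerate different classes, and interchange $x_i$ and $y_i$ for all $i$. This preserves adjacency within each of the two classes, because $\bar x$ and $\bar y$ are conjugate. It preserves adjacency to all other vertices, because there $N(x_i)$ and $N(y_i)$ agree with $C_i$. It also preserves adjacency between the classes, because $y_j\in C_i$ if and only if $x_j\in C_i$. So it is a nontrivial automorphism with finite support, a contradiction. \qed

\begin{lem}\label{lem:location}
Every separated orbit contains a wild $F$-orbit $A$ with a $\Gamma_F$-equivariant family of nonempty thin sets $Z(u)\subseteq\widehat A$, $u\in A$, such that each point lies in only finitely many $Z(u)$.
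\end{lem}

\prf By Lemma \ref{lem:exact} with $Z=\cP\setminus\cO$, we may shrink the orbit so that all sets $T(u,v)$ lie in a wild set $O$. Lemma \ref{lem:small}(a) allows us to discard the small orbits of $O$. So we obtain an $F$-orbit $A$ and an $F$-definable wild set $O\supseteq A$ without infinite small subsets such that $T(u,v)\subseteq O$ for $u,v\in A$. In particular, $O\cap\acl(F')$ is finite for all $F'$. Put
\[Z(u)=\{p\in\widehat A:\text{ for all }e\in O\setminus\acl(F,u),\ N(e)\in p\iff e\in N(u)\}.\]
If $Z(u)$ and $Z(v)$ intersect, then $T(u,v)$ is finite. So each point lies in only finitely many of these closed sets. If $Z(u)\supseteq\widehat A_1$ for a wild orbit $A_1\subseteq A$, then the sets $T(u,v)\setminus\acl(F,u)$, $v\in A_1$, form a point-finite family. Almost all of them are infinite, contrary to Lemma \ref{lem:small}(c). So $Z(u)$ is thin.

It remains to show that $Z(u)\neq\varnothing$. Let $E\subseteq O\setminus\acl(F,u)$ be finite, and let $\dim$ denote dimension in the pregeometry on $Q$. By compactness, it suffices to find $F'\supseteq F$ such that $\dim(u,E/F')=\dim(u,E/F)$ and all vertices of $\Gamma_{F'}u$ have the same neighbors in $E$. Indeed, this orbit is then infinite.

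We treat the vertices $e\in E$ one at a time. Suppose that $F'$ preserves the dimension and works for the previous ones. Then $\dim(u,e/F')=2$. Lemma \ref{lem:box} gives a product $A'\times D\subseteq\Gamma_{F'}(u,e)$, defined over some $F''\supseteq F'$. It contains a pair of dimension $2$ over $F''$. After applying an element of $\Gamma_{F'}$ to $F''$, we may assume that this pair is $(u,e)$. Then $e$ is adjacent to all or none of $\Gamma_{F''}u$.

Take a basis of $E$ over $F',u,e$. Since algebraic closures are finite in $O$, an element of $\Gamma_{F',u,e}$ moves its members, one after another, to vertices that are independent over $F'',u,e$. Apply the inverse of this element to $F''$. Then $\dim(u,E/F'')=\dim(u,E/F')$, and $F''$ works for $e$ as well. \qed

\begin{lem}\label{lem:support}
Let $A_0$ be a wild orbit, let $F_0$ be finite, and let $\cW$ be a family of wild orbits such that every wild orbit contains a member of $\cW$. Then there are $F_1\supseteq F_0$ and a union $X$ of wild $F_1$-orbits with the following properties. The set $X$ meets $A_0$ and is covered by finitely many members of $\cW$. If $R$ is the group of automorphisms with support in $X$, then, for every $E$, each vertex of $X\setminus\acl(F_1\cup E)$ has an infinite $R_E$-orbit.
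\end{lem}

\prf Take $A$, $F$ and the sets $Z(u)$ from Lemmas \ref{lem:separated} and \ref{lem:location}, so that $A\subseteq\bigcup_{u\in A_0}[u]$. If $Z$ meets $Z(u)$, then $u$ has a finite $\Gamma_F^Z$-orbit. Thus Lemma \ref{lem:wild}(a) gives:
\begin{equation}\label{eq:avoid}
\text{if $Z$ is thin, every wild orbit in $A$ contains a $u$ with $Z(u)\cap Z=\varnothing$.}
\end{equation}
Let $\cR\subseteq\cP^2$ consist of the diagonal and of all pairs $(p,q)$ such that adjacency is not constant on any $B\times B'$ with $B\in p$ and $B'\in q$. This relation is closed, symmetric and invariant. Lemma \ref{lem:exact}, applied to neighborhoods, shows that \emph{the image $\cR[Z]$ of a negligible set $Z$ is negligible}.

Let $W_m$ be the union of the first $m$ members of $\cW$. Put $C_m=\cP\setminus\widehat W_m$, and let $U_m$ be the union of the interiors of the sets $\cR^n[C_m]$, $n\ge0$.

\smallskip
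\emph{Step 1: some $U_m$ is not dense in $\widehat A$.} Suppose otherwise, and enumerate the wild orbits $A_1,A_2,\dots$ in $A$. By (\ref{eq:avoid}) there is $u_m\in A_m$ with $Z(u_m)\subseteq U_m$. By compactness $Z(u_m)\subseteq\cR^n[C_m]$ for some $n$. Put
\[Z_m=C_m\cap\overline\cO\cap\cR^n[Z(u_m)],\qquad Z_m'=\cR^n[Z_m\cup(\cP\setminus\cO)].\]
Then $Z_m$ is thin, and $Z_m'$ is negligible and contains $Z(u_m)$. The set $Z_m'$ is invariant under $\Gamma^{Z_m}$ and under the stabilizer of some finite set. So $\{u\in A:Z(u)\subseteq Z_m'\}$ is definable, and it is finite by (\ref{eq:avoid}). It contains the $\Gamma_F^{Z_m}$-orbit of $u_m$.

The union $Z$ of $\overline\cO\cap\bigcap C_m$ and all the $Z_m$ is thin. Now every wild orbit in $A$ contains a vertex with a finite $\Gamma^Z_F$-orbit, contrary to Lemma \ref{lem:wild}(a).

\smallskip
\emph{Step 2: the set $X$.} Fix $m$ as in Step 1. The open set $U=\cP\setminus\overline{U_m}$ lies in $\widehat W_m\subseteq\cO$ and meets $\widehat A$. The closed set $\cR[\cP\setminus U]$ is covered by the image of the thin boundary of $U_m$ and by the sets $\cR^n[C_m]$. None of these has an interior point in $U$. By Baire's theorem, $\cR[p]\subseteq U$ for a dense set of $p\in U$.

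Let $F_1\supseteq F_0\cup F$ define $W_m$, and let $X$ be the union of the $F_1$-orbits met by $U$. These lie in $W_m$ and are wild, and one of them lies in $A$. Call two vertices of the same $F_1$-orbit $O\subseteq X$ \emph{twins} if they have the same neighbors outside $X$. We claim that the twin classes are infinite.

Choose $p\in\widehat O\cap U$ with $\cR[p]\subseteq U$, and $B\in\cB$ with $\cR[p]\subseteq\widehat B\subseteq U$. The definable set $B\setminus X$ contains no wild orbit, so it is small. By compactness there is a wild orbit $O'\subseteq O$ such that $V\setminus B$ is covered, up to a small set, by finitely many sets with constant adjacency to $O'$. So the sets $N(u)\setminus X$, $u\in O'$, agree outside a fixed small set. By Lemma \ref{lem:small}(a), infinitely many of them are equal. As the twin classes in $O$ are conjugate, the claim follows.

\smallskip
\emph{Step 3: the group $R$.} Choose a wild orbit $B$ in each twin class, and a point in each $\widehat B$. These orbits are disjoint, so the closure $Z$ of the chosen points is thin. Every $h\in\Gamma^Z_{F_1}$ preserves each twin class. Therefore the permutation that agrees with $h$ on $X$ and is the identity elsewhere lies in $R$.

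The vertices of $X$ with a finite $R_E$-orbit form an $(F_1\cup E)$-definable set. By Lemma \ref{lem:wild}(a) it contains no wild orbit. So it is small, hence finite, and it lies in $\acl(F_1\cup E)$. Finally, a vertex of $X\cap A$ has an infinite $R$-orbit. The same is true of a vertex of $A_0$ that is interalgebraic with it, and so this vertex lies in $X$. \qed

\begin{lem}\label{lem:trivial}
For every $F$ we have $Q\cap\acl(F)=\bigcup_{e\in F\cap Q}[e]$.
\end{lem}

\prf By induction and exchange, it suffices to show that a wild vertex $y\in\acl(F,e_1,e_2)$ lies in $\acl(F,e_1)$ or in $\acl(F,e_2)$. Suppose not. By exchange, $e_1$ is wild and lies in $\acl(F,y,e_2)$, and $e_2\in\acl(F,y,e_1)$. Moreover $e_1\notin\acl(F,y)$, since $e_1\notin\acl(F)$ and $y\notin\acl(F,e_1)$.

Let $A'\times D\subseteq\Gamma_F(y,e_1)$ be as in Lemma \ref{lem:box}, and let $p\in\widehat D$. Apply Lemma \ref{lem:support} to $A'$, to $F$, and to the family of wild orbits that do not belong to $p$. Then $D\setminus X$ is infinite, and there is $y'\in X\cap A'$.

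For each $e\in D\setminus X$ choose $e'$ with $(y',e,e')\in\Gamma_F(y,e_1,e_2)$. The group $R$ fixes $F$ and $e$, and $y'$ has an infinite $R$-orbit. Since $y'\in\acl(F,e,e')$, it follows that $e'\in X$. Since $e'\in\acl(F,y',e)$, the $R_{y'}$-orbit of $e'$ is finite, so $e'$ lies in the finite set $X\cap\acl(F_1,y')$. But each $e'$ arises from only finitely many $e$, a contradiction. \qed

\section{The Gap Theorem}\label{sec:gap}
We drop the standing assumption of the last two sections. A nonempty $\Gamma$-invariant set $Q\subseteq V$ is \emph{shuffled} if it has an invariant partition into finite \emph{blocks} with the following two properties.
\begin{itemize}
\item[(S1)] For every $F$, the set $Q\cap\acl(F)$ is the union of the blocks that meet $F$.
\item[(S2)] Let $\cW$ be a family of infinite orbits in $Q$ such that every infinite orbit in $Q$ contains a member of $\cW$. Then finitely many members of $\cW$ cover a nonempty definable set $X$ such that, for every $E$, each vertex of $X$ whose block misses $E$ has an infinite orbit under the automorphisms with support in $X\setminus E$.
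\end{itemize}
In the graph of Lehner and M\"oller the whole vertex set is shuffled. The blocks are the pairs $\{q^+,q^-\}$, and $X$ consists of the two copies of a short open interval.

\begin{lem}\label{lem:shuffle}
If $G$ has a shuffled set, then $\D(G)=\aleph_0$.
\end{lem}

\prf Let $Q$ be shuffled, and let $c$ be a coloring with finitely many colors. For $x\in Q$, an \emph{$x$-tuple} is an enumeration of the block of $x$ that starts with $x$. Its \emph{pattern} is its sequence of colors. By (S1), every infinite definable set of such tuples contains an infinite orbit. Call an infinite $F$-orbit $B\subseteq Q$ \emph{good} if, for each $x\in B$ and each $x$-tuple $\bar x$, every pattern that occurs in $\Gamma_F\bar x$ occurs in every infinite definable subset of $\Gamma_F\bar x$.

Every infinite orbit in $Q$ contains a good one. To see this, sum the numbers of patterns in $\Gamma_F\bar x$ over all $x$-tuples $\bar x$, for one $x\in B$. If $B$ is not good, take an infinite $F'$-orbit of tuples, with $F'\supseteq F$, that misses a pattern. Its first coordinates form an infinite orbit in $B$ with a smaller sum. So the descent stops.

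Apply (S2) to the good orbits. Let $E_0$ be a finite set that contains the parameters of $X$ and of the finitely many good orbits covering it, and that contains every block it meets. Let $R$ be the group of automorphisms with support in $X'=X\setminus E_0$. It is normalized by $\Gamma_{E_0}$.

Suppose that $E$ is the union of $E_0$ and finitely many blocks, and that $g\in R$ satisfies $c(gy)=c(y)$ for all $y\in E$. Let $x\in X'\setminus E$, and let $\bar x$ be an $x$-tuple. The $R_{gE}$-orbit of $g\bar x$ is definable, and it is infinite by (S2). It lies in the orbit of $\bar x$ over the parameters of a good orbit containing $x$. Hence it contains infinitely many tuples with the pattern of $\bar x$. So we can change $g$, without changing it on $E$, in such a way that it also preserves the colors on the block of $x$ and moves this block.

Start with the identity and $E_0$, and apply this step alternately to $g$ and $g^{-1}$, exhausting $X'$ on both sides. The automorphisms so obtained converge pointwise to a permutation of $V$. It is a nontrivial automorphism that preserves $c$. \qed

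\begin{thm}[Gap Theorem]\label{thm:gap}
For a countable graph $G$ with infinite motion the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\D(G)\le3$.
\item[\rm(b)] $\D(G)$ is finite.
\item[\rm(c)] $G$ has no shuffled set.
\end{itemize}
\end{thm}

\prf Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{lem:shuffle}. Suppose that $\D(G)>3$. By Theorem \ref{thm:three}, no thin set $Z$ satisfies $Z^*=\cP$, so Sections \ref{sec:wild} and \ref{sec:support} apply. The set $Q$ of wild vertices is nonempty, and by Lemma \ref{lem:separated} it is partitioned into the finite blocks $[u]$. Lemma \ref{lem:trivial} is (S1).

Given $\cW$ as in (S2), apply Lemma \ref{lem:support} to its wild members. A vertex of $X$ does not lie in $\acl(F_1)$. If its block misses $E$, then by (S1) it does not lie in $\acl(F_1\cup E)$ either. This gives (S2), so $Q$ is shuffled. \qed

\begin{cor}\label{cor:unbounded}
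Let $G$ be a countable connected graph in which the support of every nontrivial automorphism is unbounded in the graph metric. Then $\D(G)\le3$.
\end{cor}

\prf Such a graph has infinite motion. Suppose that $Q$ is shuffled, and apply (S2) to the infinite $F$-orbits in $Q$ with $F\ne\varnothing$. Each of them lies in a sphere. So $X$ is bounded, and it supports a nontrivial automorphism. \qed

The last corollary needs no assumption on the motion.

\begin{cor}\label{cor:finitary}
Let $G$ be a countable graph. If some coloring with $k<\aleph_0$ colors breaks all nontrivial automorphisms with finite support, then $\D(G)\le3k$ or $\D(G)=\aleph_0$.
\end{cor}

\prf We may assume that $G$ is infinite. Let $\Gamma$ now be the group of automorphisms that preserve the given coloring. It has infinite motion. Every automorphism that we constructed by hand, in Lemmas \ref{lem:kzero}, \ref{lem:separated}, \ref{lem:support} and \ref{lem:shuffle}, maps each vertex into its $\Gamma$-orbit and so belongs to $\Gamma$. Hence the proof of Theorem \ref{thm:gap} applies to $\Gamma$. Either three colors break all its nontrivial elements, and we combine the two colorings, or no finite number of colors does. \qed

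Whether $3$ can be replaced by $2$ in Theorem \ref{thm:gap} remains open. The third color is needed in our argument because tasks (B) and (C) may place yellow vertices densely in regions where the red labels must remain visible.

\begin{thebibliography}{99}
\bibitem{ac} M. O. Albertson and K. L. Collins, Symmetry breaking in graphs, \emph{Electron. J. Combin.} 3 (1996), R18.
\bibitem{ba} L. Babai, Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed, \emph{J. Algebra} 607 (2022), 64--106.
\bibitem{bpp} L. Brailovsky, D. V. Pasechnik and C. E. Praeger, Subsets close to invariant subsets for group actions, \emph{Proc. Amer. Math. Soc.} 123 (1995), 2283--2295.
\bibitem{cil} J. Cuno, W. Imrich and F. Lehner, Distinguishing graphs with infinite motion and nonlinear growth, arXiv:1311.4372.
\bibitem{ikt} W. Imrich, S. Klav\v zar and V. Trofimov, Distinguishing infinite graphs, \emph{Electron. J. Combin.} 14 (2007), R36.
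\bibitem{istw} W. Imrich, S. M. Smith, T. W. Tucker and M. E. Watkins, Infinite motion and 2-distinguishability of graphs and groups, arXiv:1304.6436.
\bibitem{lns} C. Laflamme, L. Nguyen Van Th\'e and N. W. Sauer, Distinguishing number of countable homogeneous relational structures, arXiv:0804.4019.
\bibitem{le} F. Lehner, Asymmetric colouring of locally compact permutation groups, arXiv:2208.08844.
\bibitem{lm} F. Lehner and R. G. M\"oller, Local finiteness, distinguishing numbers and Tucker's conjecture, arXiv:1412.0881.
\bibitem{mo} M. Morley, Categoricity in power, \emph{Trans. Amer. Math. Soc.} 114 (1965), 514--538.
\bibitem{tu} T. W. Tucker, Distinguishing maps, \emph{Electron. J. Combin.} 18 (2011), P50.
\end{thebibliography}

\end{document}
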